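\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Sparsification of Gaussian Processes\\ by a Single Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nadimpalli's sparsification theorem: for every bounded
$T\subseteq\R^n$, some $\exp(O(1/\eps^2))$ points of $T$, with non-negative shifts, reproduce
the Gaussian supremum over $T$ up to an $L^2$-error of $\eps$ times the Gaussian width.

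The original proof obtains the shifts by solving a coupled system of differential equations
along a softmax interpolation. We read them off from a minimizer of one continuous function on a
compact set, namely the approximation error plus twice the distance from the slopes to a net.
Sudakov's minoration and the Brascamp--Lieb variance bound remain the only external inputs. No
interpolation, differential equation, or smoothing is needed.
\end{abstract}

\section{Introduction}

How many of the variables of a Gaussian process are needed to describe its supremum? The optimal
answer, Theorem~\ref{thm:main} below, was found by Nadimpalli~\cite{Nad26}. The purpose of this
paper is to prove it by a short extremal argument.

\paragraph{Suprema of Gaussian Processes.}
Let $T\subseteq\R^n$ be non-empty and bounded, and let $\bg\sim N(0,I_n)$. The variables
$\{\bg\cdot t\}_{t\in T}$ form the \emph{canonical Gaussian process} on $T$. We write
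\[
  f(x):=\sup_{t\in T}x\cdot t
  \qquad\text{and}\qquad
  w(T):=\E[f(\bg)]\,,
\]
so that $f(\bg)$ is the supremum of the process and $w(T)$ is the \emph{Gaussian width} of $T$.

\paragraph{Sparsification of Gaussian Processes.}
De, Nadimpalli, O'Donnell, and Servedio~\cite{DNOS26} discovered that $f(\bg)$ lies within
$\eps\cdot w(T)$ in $L^1$ of a shifted maximum $\max_{s\in S}\{\bg\cdot s+c_s\}$, where the size
of $S\subseteq T$ depends on $\eps$ alone. Using majorizing measures, they obtained
$|S|\le\exp\exp(O(1/\eps))$. Nadimpalli removed one exponential and replaced $L^1$ by $L^2$.

\begin{theorem}[Theorem~1 of \cite{Nad26}]\label{thm:main}
There is a universal constant $C$ with the following property. For every non-empty bounded
$T\subseteq\R^n$ and every $\eps>0$, one can find $S\subseteq T$ and shifts
$\{c_s\ge0\}_{s\in S}$ with
\[
  |S|\le\exp\left(\frac{C}{\eps^2}\right)
  \qquad\text{and}\qquad
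  \left\|\sup_{t\in T}\bg\cdot t-\max_{s\in S}\{\bg\cdot s+c_s\}\right\|_{L^2}
  \le\eps\cdot w(T)\,.
\]
\end{theorem}

The size bound is best possible apart from the value of $C$ \cite[Theorem~2]{Nad26}.

\paragraph{This Work: An Extremal Proof.}
We prove Theorem~\ref{thm:main} as stated, using two classical inequalities and no lemma from
\cite{Nad26} or \cite{DNOS26}. The argument works with the true maximum and with an arbitrary
bounded $T$ from the start. It also gives the $L^p$ version of the theorem
(Corollary~\ref{cor:lp}).

\subsection{Technical Overview}

Sudakov's minoration provides an $r$-net $S\subseteq T$ of the required size, with
$r\asymp\eps\cdot w(T)$. The difficulty is to approximate $f$, with error $O(r)$, by a maximum of
affine functions whose slopes lie in $S$.

\subsubsection{The \texorpdfstring{\cite{Nad26}}{[Nad26]} Approach}

The proof in \cite{Nad26} rests on a local observation, which we also use. In a maximum of affine
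functions, each piece wins on a convex set, its \emph{active region}. Suppose that every slope is
moved slightly, and that each piece keeps its value at the Gaussian barycenter of its active
region. Then the Brascamp--Lieb inequality shows that, to first order, the maximum moves no
farther in $L^2$ than the slopes do.

Most of the work in \cite{Nad26} goes into integrating this observation. Each point of $T$
travels along a segment to the net, and the shifts must obey the barycenter rule at all times.
This is a coupled system of differential equations, whose right-hand side is undefined when an
active region is empty and can blow up when a region recedes to infinity. The rigorous proof
therefore replaces the maximum by a softmax. It shows that the resulting vector field is
continuous, bounds it by Gaussian integration by parts, obtains a global solution from Peano's
theorem, and establishes a chain rule for $L^2$-valued curves. At the end it removes the smoothing
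and passes from finite to bounded $T$.

\subsubsection{Our Approach}

We do not construct a path from $T$ to $S$. We let the slopes range over the closed convex hull
of $T$, and among maxima $F$ of a bounded number of affine functions we minimize
\[
  \|f-F\|_{L^2}\;+\;2\cdot(\text{largest distance from a slope to }S)\,.
\]
A fine discretization of $f$ shows that the minimum is at most $3r$. Suppose that at a minimizer
the largest distance is $d>0$. Move every slope a fraction $\delta$ of the way to $S$, using the
barycenter rule. The second term falls by at least $2\delta d$, while the first rises by at most
$\delta d+o(\delta)$. This is impossible, so the slopes of the minimizer already lie in $S$.

The barycenters are computed only once, at the minimizer. They are finitely many fixed vectors,
and we need to know neither how large they are nor how they depend on $F$. This is why the
analytic steps listed above disappear.

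\subsection{Related Work}

\paragraph{Sparsification of Gaussian Processes.}
The problem and the use of shifts come from \cite{DNOS26}. The insight that a single net
suffices, the centering on active regions, and the use of Brascamp--Lieb on those regions are all
due to \cite{Nad26}, whose technical overview describes them heuristically for the true maximum.
Our contribution is the penalized problem, which replaces the dynamical construction of the
shifts.

\paragraph{Exact Penalties.}
In optimization, a penalty whose minimizers satisfy a constraint exactly is called \emph{exact}.
The idea goes back to Eremin and Zangwill; see Burke's survey~\cite{Bur91}. Minimizing a penalized
function in order to turn a local descent step into a global bound is also the standard use of
Ekeland's variational principle~\cite{Eke74,AC04}. We borrow this idea but need none of the
theory.

\section{Preliminaries}

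We write $\gamma_n$ for the law of $\bg$, $\|\cdot\|_2$ for the Euclidean norm, and
$\|h\|_{L^p}:=\E[|h(\bg)|^p]^{1/p}$. For a finite set $S$, let
$\dist(v,S):=\min_{s\in S}\|v-s\|_2$. We call $S$ an \emph{$r$-net} of $T$ if $\dist(t,S)\le r$
for all $t\in T$. The affine function $x\mapsto x\cdot v+a$ has \emph{slope} $v$ and
\emph{shift} $a$.

\subsection{Sudakov's Minoration}

\begin{lemma}[Sudakov; see Theorem~7.4.1 of \cite{Ver18}]\label{lem:sudakov}
There is a universal constant $C_0$ such that, if distinct points of $S\subseteq T$ are at
distance at least $r>0$ from each other, then $\log|S|\le C_0\,w(T)^2/r^2$.
\end{lemma}

\subsection{The Brascamp--Lieb Inequality}

Conditioning a Gaussian on a convex set does not increase the variance of a linear function. This
is a special case of \cite[Theorem~5.1]{BL76}. We include the standard derivation from
Pr\'ekopa's theorem~\cite{Pre73}, which states that marginals of log-concave functions are
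log-concave.

\begin{lemma}[Brascamp--Lieb]\label{lem:BL}
Let $A\subseteq\R^n$ be non-empty, open, and convex, with Gaussian barycenter
$b:=\E[\bg\mid\bg\in A]$. Then for all $u\in\R^n$,
\[
  \int_A\big((x-b)\cdot u\big)^2\,d\gamma_n(x)\le\|u\|_2^2\;\gamma_n(A)\,.
\]
\end{lemma}

\begin{proof}
The function $(x,z)\mapsto\mathbf 1_A(x)\,e^{-\|x-zu\|_2^2/2}$ is log-concave on $\R^n\times\R$.
Integrating out $x$ shows that
$z\mapsto\log\E[e^{z\,\bg\cdot u}\mid\bg\in A]-z^2\|u\|_2^2/2$ is concave. Its second derivative
at $0$, which equals $\Var[\bg\cdot u\mid\bg\in A]-\|u\|_2^2$, is therefore non-positive.
\end{proof}

\section{Sparsification by Minimization}

\subsection{The Principal Lemma}

\begin{lemma}\label{lem:main}
Let $T\subseteq\R^n$ be non-empty and bounded, let $r>0$, and let $S\subseteq T$ be a finite
$r$-net of $T$. Then there are shifts $\{c_s\ge0\}_{s\in S}$ with
\[
  \left\|f(\bg)-\max_{s\in S}\{\bg\cdot s+c_s\}\right\|_{L^2}\le3r\,.
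\]
\end{lemma}

\begin{proof}
Let $K$ be the closed convex hull of $T$. It is compact, and $x\cdot v\le f(x)$ for all $v\in K$
and $x\in\R^n$. Fix a finite $(r/\sqrt n)$-net $T_0\subseteq T$ of $T$, and put $m:=|T_0|$. The
value of $m$ will not enter any estimate.

Call a non-empty set $L$ of at most $m$ affine functions \emph{admissible} if all its slopes lie
in $K$. The shifts may be any real numbers. For admissible $L$, define
\[
  F_L:=\max_{\ell\in L}\ell\,,\qquad
  d(L):=\max_{\ell\in L}\dist(\nabla\ell,S)\,,\qquad
  J(L):=\|f-F_L\|_{L^2}+2\,d(L)\,.
\]
The set $L_0:=\{x\mapsto x\cdot t: t\in T_0\}$ is admissible. It satisfies $d(L_0)\le r$ and
$0\le f(x)-F_{L_0}(x)\le r\|x\|_2/\sqrt n$. Since $\E\|\bg\|_2^2=n$, we get $J(L_0)\le3r$.

\paragraph{Step 1: $J$ attains its minimum.}
For any functions $F$ and $G$, we have pointwise
\begin{equation}\label{eq:floor}
  |f-\max\{F,G\}|\le|f-F|\qquad\text{whenever }G\le f\,.
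\end{equation}
Let $L$ be admissible with $J(L)\le3r$. The shift of each $\ell\in L$ equals $\E[\ell(\bg)]$, so
it is at most $\E[F_L(\bg)]\le w(T)+3r$. Raising the negative shifts to $0$ does not increase $J$,
by \eqref{eq:floor} with $F=F_L$ and $G(x)=\max_{\ell\in L}x\cdot\nabla\ell$. It therefore
suffices to minimize $J$ over lists of $m$ slope--shift pairs, repetitions allowed, in the compact
set
\[
  \big(K\times[0,\,w(T)+3r]\big)^m.
\]
On this set $J$ is continuous: moving each slope and each shift by at most $\eta$ changes $F_L(x)$
by at most $\eta(\|x\|_2+1)$, and $d(L)$ by at most $\eta$. Hence some $L$ minimizes $J$ among all
admissible sets, and $J(L)\le3r$. We fix this $L$ from now on.

\paragraph{Step 2: The slopes of the minimizer lie in $S$.}
Let $\ell_1,\dots,\ell_k$ be the distinct members of $L$, say $\ell_i(x)=x\cdot v_i+a_i$, and
write $d:=d(L)$. The active regions
\[
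  A_i:=\{x\in\R^n:\ell_i(x)>\ell_j(x)\text{ for all }j\ne i\}
\]
are open, convex, and disjoint. They cover $\R^n$ up to a null set, because two distinct affine
functions agree only on a null set. Let $b_i$ be the Gaussian barycenter of $A_i$, with $b_i:=0$
if $A_i$ is empty. Choose $s_i\in S$ with $\|s_i-v_i\|_2\le d$, and for $0<\delta<1$ set
\[
  h_i(x):=(x-b_i)\cdot(s_i-v_i)\,,
  \qquad
  L_\delta:=\{\ell_i+\delta h_i:1\le i\le k\}\,.
\]
The slope of $\ell_i+\delta h_i$ is $(1-\delta)v_i+\delta s_i$, which lies in $K$ and within
$(1-\delta)d$ of $s_i$. So $L_\delta$ is admissible and $d(L_\delta)\le(1-\delta)d$. From
$J(L)\le J(L_\delta)$ and the triangle inequality, we obtain
\begin{equation}\label{eq:minimality}
  2\delta d
  \le\|f-F_{L_\delta}\|_{L^2}-\|f-F_L\|_{L^2}
  \le\|F_{L_\delta}-F_L\|_{L^2}\,.
\end{equation}

Now consider the quotient $(F_{L_\delta}-F_L)/\delta$. Its absolute value is at most
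$\max_i|h_i|$, which is a fixed function in $L^2(\gamma_n)$. At a given point $x\in A_i$ the
quotient equals $h_i(x)$ for all small enough $\delta$, since the $i$th piece still wins there.
Divide \eqref{eq:minimality} by $\delta$, square, and let $\delta\to0$. Dominated convergence and
Lemma~\ref{lem:BL} give
\begin{equation}\label{eq:key}
  4d^2
  \le\sum_{i=1}^k\int_{A_i}h_i^2\,d\gamma_n
  \le\sum_{i=1}^k\|s_i-v_i\|_2^2\;\gamma_n(A_i)
  \le d^2\,.
\end{equation}
Thus $d=0$, which means that every $v_i$ belongs to $S$.

To finish, put $c_s:=\max\big(\{0\}\cup\{a_i:v_i=s\}\big)\ge0$ for $s\in S$. Then
\[
  \max_{s\in S}\{x\cdot s+c_s\}=\max\Big\{F_L(x),\ \max_{s\in S}x\cdot s\Big\}\,,
\]
and by \eqref{eq:floor} the $L^2$-distance from this function to $f$ is at most
$\|f-F_L\|_{L^2}\le3r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
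If $w(T)=0$, pick any $s\in T$. The variable $f(\bg)-\bg\cdot s$ is non-negative with mean zero,
so it vanishes almost surely, and we may take $S=\{s\}$ and $c_s=0$.

Otherwise, let $r:=\eps\cdot w(T)/3$, and let $S\subseteq T$ be a maximal set whose points are at
pairwise distance at least $r$. Lemma~\ref{lem:sudakov} gives $|S|\le\exp(9C_0/\eps^2)$. By
maximality $S$ is an $r$-net of $T$, so Lemma~\ref{lem:main} supplies non-negative shifts with
error at most $3r=\eps\cdot w(T)$.
\end{proof}

\subsection{Extensions of Theorem~\ref{thm:main}}

The weight $2$ in the definition of $J$ only needed to exceed $1$, and the exponent $2$ mattered
only in Lemma~\ref{lem:BL}. Varying these choices removes the factor $3$ from Lemma~\ref{lem:main}
and recovers the shifted $L^p$ sparsifier of \cite{Nad26}. For $1\le p<\infty$, let
$\kappa_p=O(\sqrt p)$ be the $L^p$ norm of a standard one-dimensional Gaussian, so that
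$\kappa_2=1$.

\begin{corollary}[$L^p$ sparsification]\label{cor:lp}
In the setting of Lemma~\ref{lem:main}, for each $1\le p<\infty$ there are shifts
$\{c_s\ge0\}_{s\in S}$ with
\[
  \left\|f(\bg)-\max_{s\in S}\{\bg\cdot s+c_s\}\right\|_{L^p}\le\kappa_p\,r\,.
\]
Consequently, Theorem~\ref{thm:main} holds in $L^p$ with $|S|\le\exp(O(p/\eps^2))$.
\end{corollary}

\begin{proof}
We use the moment form of the Brascamp--Lieb inequality \cite[Theorem~5.1]{BL76}: for $A$, $b$,
and $u$ as in Lemma~\ref{lem:BL},
\[
  \int_A|(x-b)\cdot u|^p\,d\gamma_n(x)\le\kappa_p^p\,\|u\|_2^p\;\gamma_n(A)\,.
\]
Fix $0<\eta<1$ and repeat the proof of Lemma~\ref{lem:main} with
$J(L):=\|f-F_L\|_{L^p}+(\kappa_p+\eta)\,d(L)$, taking $T_0$ fine enough that
$\|f-F_{L_0}\|_{L^p}\le\eta r$. Step~1 holds with $(\kappa_p+2\eta)r$ in place of $3r$. In Step~2,
\eqref{eq:key} becomes $(\kappa_p+\eta)^pd^p\le\kappa_p^pd^p$, so again $d=0$. We obtain shifts in
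$[0,\,w(T)+(\kappa_p+2)r]$ with error at most $(\kappa_p+2\eta)r$. A subsequential limit of these
shifts as $\eta\to0$ has error at most $\kappa_pr$. The last assertion follows as in the proof of
Theorem~\ref{thm:main}, with $r:=\eps\cdot w(T)/\kappa_p$.
\end{proof}

\end{document}
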